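\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remks}[thm]{Remarks}
\newtheorem{walks}[thm]{Hubs, ports and walks}
\newtheorem{simplewalks}[thm]{Simple walks}
\newtheorem{strongconv}[thm]{Strong convergence of actions}
\newtheorem{cacti}[thm]{Admissible graphs and cacti}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Red}{\mathcal R}
\newcommand{\Sym}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cost}{cost}
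\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Strong asymptotic freeness of random permutations]{Strong asymptotic freeness of randomly conjugated permutations, with arbitrary restrictions on cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\ldots,A_s$ be arbitrary non-empty sets of positive integers, and let $U_1,\ldots,U_s$ be independent uniform $N\times N$ permutation matrices with cycle lengths in these sets. We show that they are almost surely asymptotically $*$-free. On the orthogonal complement of the constant vectors, the convergence is strong if and only if every finite $A_r$ consists of divisors of its maximum; in all cases we find the limit law of the norm of every polynomial. The results on norms follow from a permutation analogue of the Collins--Male theorem, valid for arbitrary countable groups: independent random conjugates of strongly convergent actions converge strongly to the regular representation of the (non-amenable) free product if and only if an explicit bound on fixed points holds. In the absence of involutions, the bound is $o(\sqrt N)$.
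\end{abstract}
\maketitle

\section{Introduction.}

Independent uniform permutation matrices were shown by Nica \cite{Nica1} to be asymptotically free. Neagu \cite{Neagu} extended this to matrices $U_1,\ldots,U_s$ which are independent and uniform over $\Sym_N^{(A_1)},\ldots,\Sym_N^{(A_s)}$, where $\Sym_N^{(A)}$ is the set of permutations of $[N]=\{1,\ldots,N\}$ with all cycle lengths in $A$. The limit is a $*$-free family $u_1,\ldots,u_s$ in which $u_r$ is a Haar unitary of order $d_r=\sup A_r$. His theorem assumes that $\sum_{j\notin A_r}1/j<\infty$ for each infinite $A_r$, and it gives almost sure convergence when, in addition, each finite $A_r$ is a singleton. The short cycles of words in these and related models were later studied in \cite{BG,KM,PZ}.

Convergence of traces does not exclude outlying eigenvalues. For that one needs \emph{strong} convergence, which also requires the norm of every polynomial, restricted to the orthogonal complement $\one^\perp$ of the constants, to converge to the norm of its limit. Following Friedman's theorem on adjacency matrices \cite{Friedman}, Bordenave and Collins \cite{BC} proved strong convergence for uniform permutations and matchings, that is, for the sets $\N$ and $\{2\}$; see \cite{CGTV} for another approach. Shen and Wu \cite{SW} treated $A_1=\{2\}$, $A_2=\{3\}$. Barbieri and Jezernik \cite{BJ} treated uniformly random actions of free products of finite groups, which covers the case where each $A_r$ is the set of all divisors of an integer. For unitary matrices there is a general principle, due to Collins and Male \cite{CM}: strongly convergent families become strongly asymptotically free after conjugation by independent Haar unitaries. It is natural to ask whether this principle holds for permutations, and what happens for arbitrary sets $A_r$. This paper answers both questions.

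Let $G_1,\ldots,G_s$, $s\geq2$, be non-trivial countable groups whose free product $G$ is not the infinite dihedral group. Let each $G_r$ act on $[N]$, and conjugate these actions by independent uniform permutations. Write $\fix(\cdot)$ for the number of common fixed points, and call the non-trivial elements of the factors \emph{letters}. The first main result (Theorem \ref{thm general} below) is that the resulting action of $G$ converges strongly if and only if the action of each factor does and
\begin{equation}\label{F}
\fix(h)=o(N^{2/3})\qquad\text{and}\qquad\fix(g,g')\cdot\fix(h)=o(N)
\end{equation}
for every letter $h$ and every two distinct letters $g,g'$ from a common factor. In particular, independent conjugation-invariant permutations converge strongly to free Haar unitaries exactly when they have $o(\sqrt N)$ cycles of each fixed length.

The second main result (Theorem \ref{thm cycles} below) concerns arbitrary non-empty sets $A_r$. Convergence in $*$-distribution always holds almost surely, so both of Neagu's hypotheses can be removed. The convergence is strong if and only if every finite $A_r$ consists of divisors of $d_r$. In general the norm of a polynomial converges in law to an explicit limit, which can be genuinely random. (A different model, with a deterministic strong limit that differs from its weak limit, was recently studied by Bowen \cite{Bowen}.)

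Sections 2 and 3 estimate sums over reduced words of logarithmic length. The plan of centering, telescoping and taking high traces is due to Bordenave \cite{Bordenave} and Bordenave and Collins \cite{BC}, and self-avoiding walks were used for a related purpose by Massouli\'e \cite{Massoulie}. The new difficulty is that the given actions have many fixed points, and are not controlled at all on logarithmic scales. Section 4 turns the estimate into a norm bound by approximating the Green function of each factor, so that only finitely many letters are ever used. Section 5 counts cycles and the small graphs built from them. The main theorems are stated and proved in Section 6. No earlier strong convergence theorem is used in their proofs.

\section{Walks and Their Graphs.}

\begin{notn}\label{notn}
(a) $G_1,\ldots,G_s$ are countable groups and $G$ is their free product, with identity $e$. The elements of $G_r\setminus\{e\}$ are the \emph{letters of color $r$}. Every $w\in G$ is uniquely a product $g_j\cdots g_1$ of letters in which adjacent colors differ. We put $|w|=j$ and call $g_1$ the \emph{first} letter. We call $w$ \emph{cyclically reduced} if $j=1$ or $g_1$ and $g_j$ have different colors. For a set $S$ of letters, $\Red_j(S)$ is the set of elements of length $j$ with all letters in $S$.

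(b) $N$ tends to infinity through some infinite set of integers, and dependence on $N$ is suppressed. ``With high probability'' means with probability tending to $1$. Constants $C$ do not depend on $N$, and $(N)_j$ is the falling factorial.

(c) In Sections 2--4, $\alpha_r:G_r\to\Sym_N$ are deterministic homomorphisms into the symmetric group, and $\pi_1,\ldots,\pi_s$ are independent uniform permutations. The action $\rho:G\to\Sym_N$ is defined by $\rho(g)=\pi_r\alpha_r(g)\pi_r^{-1}$ for $g\in G_r$. For $K\subseteq G$, $\fix(K)$ is the number of points fixed by all of $\rho(K)$; it is deterministic when $K$ lies in a factor. Permutations are identified with their matrices.
\end{notn}

\begin{walks}\label{walks}
(a) The points of $[N]$ are called \emph{hubs}. For each $r$ we take a separate copy of $[N]$, whose points are the \emph{ports of color $r$}, and we write $gx=\alpha_r(g)x$ for such a port $x$. A \emph{link} of color $r$ is a pair consisting of a hub $v$ and a port $x$ of color $r$. It is \emph{open} if $\pi_r(x)=v$.

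(b) A \emph{walk} consists of a reduced word $w=g_j\cdots g_1$ and a sequence
$$(v_0,x_1,y_1,v_1,\ldots,x_j,y_j,v_j),$$
where the $v_i$ are hubs, $x_i$ is a port of the color of $g_i$, and $y_i=g_ix_i$. Its $i$-th \emph{step} consists of the links $\{v_{i-1},x_i\}$ and $\{y_i,v_i\}$ and the \emph{inner edge} from $x_i$ to $y_i$. This edge has label $g_i$, or $g_i^{-1}$ when read backwards. A walk is \emph{open} if all its links are open. There is exactly one open walk with given $w$ and $v_0$, and it ends at $\rho(w)v_0$.

(c) The \emph{pattern} of a finite list of walks records which positions carry the same vertex. Suppose that the union of the walks is connected. Its \emph{clusters} are the components formed by the ports and inner edges. Contracting the clusters gives a connected multigraph with $V$ vertices (hubs and clusters) and $E$ edges (links). The \emph{rank} of the pattern is $b=E-V+1\geq0$.
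\end{walks}

Call a subgroup of $G$ \emph{elementary} if it is contained in a conjugate of a factor, in a cyclic subgroup, or in a subgroup generated by two involutions. The following count is in the spirit of \cite{Nica2,Neagu,PZ}.

\begin{lemma}\label{first moment}
(a) For every $w\neq e$ there are a constant $C$ and a finite set $T$ of letters, depending only on $w$, such that $\E\fix(w)\leq C\big(1+\sum_{g\in T}\fix(g)\big)$.

(b) If \eqref{F} holds, then $\E\fix(H)\to0$ for every finitely generated non-elementary subgroup $H$ of $G$.
\end{lemma}
\begin{proof}
Let $H$ be generated by non-trivial elements $w_1,\ldots,w_k$. A fixed hub $v$ gives a list of open walks from $v$ to $v$ with these words. Consider one of the finitely many possible patterns. Choose a base port in each cluster $c$, and let $K_c$ be the group of labels of closed paths in $c$ at that port. This is a subgroup of a factor, and it depends only on the pattern. The base port is fixed by $K_c$ and determines the other ports of $c$. Since $E$ distinct links are all open with probability at most $CN^{-E}$, the pattern contributes at most
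\begin{equation}\label{contribution}
CN^{1-b}\prod_c\frac{\fix(K_c)}{N}
\end{equation}
to $\E\fix(H)$. Give the links the label $e$. The labels of all closed paths at $v$ then form a group containing $H$. By extending spanning trees of the clusters to a spanning tree of the union, we see that this group is generated by $b$ elements and one conjugate of each $K_c$.

If $H\neq\{e\}$, it follows that $b\geq1$ or some $K_c$ is non-trivial, which gives (a). Under \eqref{F}, the quantity \eqref{contribution} tends to $0$ in each of the following cases: $b\geq2$; $b=1$ and some $K_c$ is non-trivial; three of the $K_c$ are non-trivial; two are non-trivial and one of them has more than two elements. In the remaining cases $H$ is elementary.
\end{proof}

The next proposition will give the necessity of \eqref{F}. The obstruction is a form of Friedman's tangles \cite{Friedman}.

\begin{prop}\label{necessity}
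Suppose that $s\geq2$, that the factors are non-trivial, and that $G$ is not $(\Z/2\Z)*(\Z/2\Z)$. If $\fix(g)=o(N)$ for every letter $g$ but \eqref{F} fails, then some finitely generated non-amenable $H\leq G$ satisfies $\limsup\Prob(\fix(H)>0)>0$.
\end{prop}
\begin{proof}
After passing to a subsequence, there are non-trivial finitely generated subgroups $K_i\leq G_{r_i}$, $1\leq i\leq k$, such that
$$\Lambda:=N^{1-k}\prod_{i=1}^k\fix(K_i)$$
is bounded away from $0$. Here either $k=2$ and $|K_1|\geq3$, or $k=3$ and $K_1=K_2=K_3$. Each $\fix(K_i)$ is $o(N)$, so each tends to infinity.

Choose $w_1,\ldots,w_k\in G$ as follows. If $r_1\neq r_2$, let $w_1=w_2=e$. Otherwise all $r_i$ equal some $r$; let $w_1=e$ and let $w_2,\ldots,w_k$ be distinct letters of colors other than $r$. This is impossible only if $k=3$ and $G=G_r*\{e,h\}$. In that case $|G_r|\geq3$, and we take instead $w_i=hh_i$ with distinct $h_i\in G_r$. By uniqueness of reduced words, the groups $w_i^{-1}K_iw_i$ generate their free product $H$, which is non-amenable.

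Let $\mathcal U$ consist of $e$ and all right-hand segments of the $w_i$, and let $q=|\mathcal U|$. There are $(s-1)q+1$ cosets $G_ru$ with $r\in[s]$ and $u\in\mathcal U$. The cosets $G_{r_i}w_i$ are distinct, and each meets $\mathcal U$ in one point. A \emph{template} consists of an injection $\phi$ of $\mathcal U$ into the hubs and, for each $r$, an injection $\psi_r$ of $\mathcal U$ into the ports of color $r$, such that $K_i$ fixes $\psi_{r_i}(w_i)$ and
$$\psi_r(gu)=g\psi_r(u)\qquad\text{whenever $g\in G_r$ and $u,gu\in\mathcal U$.}$$
Choosing one port for each coset shows that there are $(1+o(1))N^{sq}\Lambda$ templates. Call a template open if its $sq$ links $\{\phi(u),\psi_r(u)\}$ are open. The number $\xi$ of open templates satisfies $\E\xi\sim\Lambda$.

In an open template, $\phi(u)=\rho(u)\phi(e)$. Thus $H$ fixes $\phi(e)$, and any one value of $\phi$ determines the template. In particular, an open template shares a hub with at most $q^2$ open templates. Two templates without a common hub are both open with probability at most $(N)_{2q}^{-s}$. Hence $\E\xi^2\leq q^2\E\xi+(1+o(1))(\E\xi)^2$, and $\Prob(\xi>0)\geq(\E\xi)^2/\E\xi^2$ stays away from $0$.
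\end{proof}

\begin{simplewalks}\label{simple}
From here to the end of Section 3 we assume \eqref{F} and fix a finite set $S=S^{-1}$ of letters. Let $T$ be the set of letters in $S\cup S^2$, and put
\begin{equation}
\Delta=|T|+2,\qquad n=\left\lfloor\frac{\log N}{100\log\Delta}\right\rfloor,\qquad\text{so that }\Delta^n\leq N^{1/100}.
\end{equation}
A port is \emph{singular} if it is fixed by a letter of $T$ of its color. There are $o(N^{2/3})$ singular ports. A walk is \emph{simple} if its vertices are distinct and none of its ports is singular. Let $W$ be the set of hubs which are fixed by a cyclically reduced element of $\Red_j(T)$ for some $1\leq j\leq n$.

\emph{An open walk with word in $\Red_n(S)$ which is not simple visits $W$.} Indeed, the hub joined to a singular port by an open link lies in $W$. If a port is repeated, then so is a hub, because $y_i$ and $x_{i+1}$ have different colors. So suppose that $v_i=v_k$, with $k-i>0$ minimal. If $g_k\cdots g_{i+1}$ is cyclically reduced, then $v_i\in W$. If not, then $k-i\geq3$ and $v_{k-1}\neq v_{i+1}$, so $g_{i+1}g_k\in T$. The cyclically reduced word $(g_{i+1}g_k)g_{k-1}\cdots g_{i+2}$ then fixes $v_{i+1}$.
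\end{simplewalks}

\begin{lemma}\label{exploration}
With high probability, the following statements hold.

(a) $|W|\leq N^{4/5}$.

(b) For all hubs $v,v'$ and all $j\leq n$, the open walks from $v$ to $v'$ with words in $\Red_j(S)$ visit at most $10(j+1)$ hubs in total.

(c) For every hub $v$, at most $10(2n+1)\Delta$ points of $W$ have the form $\rho(w)v$ with $w\in\bigcup_{j\leq n}\Red_j(S)$.
\end{lemma}
\begin{proof}
Fix one or two hubs, and at most $20$ reduced words of length at most $n$ with letters in $T$. Follow the corresponding open walks in turn, each from a given hub or from the end of the preceding walk, and expose each open link when it is first needed. A vertex is \emph{known} if it is a given hub or has been visited. The far end of a newly exposed link is uniform among $N-O(n)$ vertices. Call the exposure \emph{unlucky} if this end is a known hub, or is a port $x$ such that $x$ or some $gx$, $g\in T$, is known or singular. For large $N$ this has conditional probability at most $N^{-1/3}$.

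After an exposure which is not unlucky, the next link of the same walk is also new: it either starts at a port not visited before, or leaves a hub not visited before in a different color. Consequently, a walk which exposes a link and ends at an already known hub contains an unlucky exposure. This gives $\E|W|\leq N\cdot n\Delta^n\cdot2nN^{-1/3}$, and (a) follows from Markov's inequality. Moreover, the probability that some choice of hubs and words produces ten unlucky exposures is at most
$$CN^2(n\Delta^n)^{20}\big(40nN^{-1/3}\big)^{10}=o(1).$$
It remains to produce ten unlucky exposures when (b) or (c) fails.

If (b) fails, we can choose ten walks from $v$ to $v'$, each visiting a hub which is unknown when that walk starts. Each of them contains an unlucky exposure.

Suppose that (c) fails. For each of the points $z$ in question, choose an open walk $\gamma_z$ from $v$ to $z$ as in (c), and an open walk $\gamma_z'$ from $z$ to $z$ as in the definition of $W$. We can select ten such points in turn so that none has the form $\rho(g)u$, where $g\in S\cup\{e\}$ and $u$ is $v$ or a hub of the walks selected earlier. Follow the ten pairs of walks, and suppose that the pair $\gamma_z,\gamma_z'$ contains no unlucky exposure. The next-to-last hub of $\gamma_z$ is unknown when $\gamma_z$ starts, so the last two links of $\gamma_z$ are new. Hence its last port $y$ is not singular, and $\{y,z\}$ is the only exposed link at $z$ when $\gamma_z'$ starts. The walk $\gamma_z'$ ends at a known hub, so it exposes no link. It therefore begins and ends with $\{y,z\}$. Its word, being cyclically reduced, is then a single letter of $T$ which fixes $y$. This is a contradiction.
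\end{proof}

\begin{prop}\label{few words}
Let $\varepsilon>0$. With high probability, for every hub $v$ and every $j\leq n$, at most $N^\varepsilon$ words $w\in\Red_j(S)$ satisfy $\rho(w)v\in W$.
\end{prop}
\begin{proof}
Let $\mu(j)$ be the largest number of words in $\Red_j(S)$ sending one given hub to another given hub, or $1$ if $\Red_j(S)$ is empty. By Lemma \ref{exploration}(c), it suffices to show that $\mu(j)\leq N^{\varepsilon/2}$ for all $j\leq n$.

We first show that, for fixed $L$, with high probability $\mu(L)\leq8L+2\Delta$. Consider the words $w\in\Red_L(S)$ sending $v$ to $v'$, and let $w_0$ be one of them. The elements $w_0^{-1}w$ generate a subgroup fixing $v$. Only finitely many subgroups can arise, so by Lemma \ref{first moment}(b) we may assume that this subgroup is elementary. The words then lie in at most two left cosets of a group $K$ which is either a conjugate of a factor, or generated by an element $h$ lying in no such conjugate. In the first case a coset can be written as $aG_ra'$, with $aga'$ reduced for all $g\in G_r\setminus\{e\}$, so it contains at most $|S|+1$ of the words. In the second case $|h^k|\geq|k|$ for all $k$, so a coset contains at most $4L+1$ of them. This proves the bound on $\mu(L)$.

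By Lemma \ref{exploration}(b), splitting walks at an intermediate hub gives
\begin{equation}\label{split}
\mu(i+j)\leq10(i+j+1)\mu(i)\mu(j)\qquad(i+j\leq n).
\end{equation}
Hence, whenever $2^iL\leq n$,
$$\frac{\log\mu(2^iL)}{2^iL}\leq\frac{\log(8L+2\Delta)}{L}+\sum_{k\geq1}\frac{\log(20\cdot2^kL)}{2^kL}=:\delta_L.$$
Write $j\leq n$ as a sum of distinct numbers $2^iL$ and a remainder less than $L$. Then \eqref{split} gives $\mu(j)\leq\Delta^L(20n)^{O(\log n)}\exp(\delta_Ln)$. Since $\delta_L\to0$ as $L\to\infty$, a sufficiently large fixed $L$ completes the proof.
\end{proof}

\section{Sums over Long Reduced Words.}

\begin{notn}\label{notn Q}
Fix matrices $B(g)\in\M_D=\M_D(\C)$ for $g\in S$, and put
$$B(g_j\cdots g_1)=B(g_j)\cdots B(g_1),\qquad\beta_j=\Big(\sum_{w\in\Red_j(S)}\|B(w)\|^2\Big)^{1/2}.$$
For a color $r$, let $Q_r$ be the sum of $B(w)\otimes\rho(w)$ over all $w\in\Red_n(S)$ whose first letter has color $r$. Let $I_\ell$ be the indicator that the link $\ell$ is open, and let $J_\ell=I_\ell-1/N$. The $(v',v)$ block of $Q_r$ is the sum of $B(w)\prod_\ell I_\ell$ over all walks from $v$ to $v'$ with such a word $w$, the product being over the links of the walk. Let $Q_r'$ be obtained by keeping only the simple walks, and let $Q_r''$ be obtained from $Q_r'$ by replacing each $I_\ell$ with $J_\ell$.
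\end{notn}

The first lemma is a variant of estimates in \cite{Bordenave,BC}.

\begin{lemma}\label{centered}
Consider $E\leq\sqrt N$ distinct links $\ell$, with multiplicities $k_\ell\geq1$. Call one of them \emph{isolated} if it has multiplicity $1$ and shares no end with another of the same color. Suppose that $a$ links are isolated and that $a'$ further links have multiplicity $1$. Then, for large $N$ and with $C$ depending only on $s$,
$$\Big|\E\prod_\ell J_\ell^{k_\ell}\Big|\leq C\,2^{a'}N^{-E}\big(E/\sqrt N\big)^a.$$
\end{lemma}
\begin{proof}
By independence it suffices to treat one color. Let $f(z)=N^z\Gamma(N+1-z)/\Gamma(N+1)$, so that $f(j)=N^j/(N)_j$. Put $k=\lceil2\sqrt N\rceil$. For $|z|\leq k$, the integral formula for $\Gamma$ and its logarithmic convexity give
$$|f(z)|\leq f(\operatorname{Re}z)\leq\max\{f(-k),f(k)\}\leq C.$$
By Cauchy's estimate, $|f^{(a)}|\leq Ca!N^{-a/2}\leq C(E/\sqrt N)^a$ on $[0,\sqrt N]$.

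Let $\mathcal L$ be a set of $t$ non-isolated links. The expectation of $\prod_{\ell\in\mathcal L}I_\ell\prod_{\ell\text{ isolated}}J_\ell$ is zero if two links of $\mathcal L$ share an end. Otherwise it equals
$$N^{-t-a}\sum_{j=0}^a\binom aj(-1)^{a-j}f(t+j).$$
The sum is an $a$-th finite difference of $f$, so its modulus is at most $C(E/\sqrt N)^a$. Now expand each non-isolated factor as $J_\ell^{k_\ell}=c_\ell I_\ell+(-1/N)^{k_\ell}$, where $|c_\ell|\leq1$. We obtain the bound
$$CN^{-a}\big(E/\sqrt N\big)^a\prod_{\ell\text{ not isolated}}\big(N^{-1}+N^{-k_\ell}\big).$$
The last product is at most $2^{a'}(1+1/N)^EN^{a-E}$.
\end{proof}

\begin{lemma}\label{moments}
For every fixed $m\geq1$ and all large $N$, we have $\E\|Q_r''\|^{2m}\leq N^2\beta_n^{2m}$.
\end{lemma}
\begin{proof}
Expanding the trace of $\big(Q_r''(Q_r'')^*\big)^m$ gives
\begin{equation}\label{trace}
\E\|Q_r''\|^{2m}\leq D\sum\;\prod_{i=1}^{2m}\|B(w_i)\|\cdot\Big|\E\prod_\ell J_\ell^{k_\ell}\Big|.
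\end{equation}
The sum is over cyclic lists of $2m$ simple walks, with words $w_i\in\Red_n(S)$, in which consecutive walks share alternately their initial and their final hubs; $k_\ell$ is the number of uses of $\ell$. The union of the walks is connected. Since no port is singular, the label of an oriented inner edge is determined by its two ports.

\emph{The number of patterns.} Consider a pattern of rank $b$. Call a vertex \emph{special} if it is an end of a walk, a hub with at least three links, or a port whose cluster has at least three links. There are at most $2m$ ends, and all other vertices of the contracted graph have degree at least $2$. Since $\sum(\deg-2)=2b-2$ in that graph, the degrees which are at least $3$ add up to at most $6(b+m)$. Thus there are at most $t:=8(b+m)$ special vertices.

A non-special hub has exactly two links, of different colors. A non-special port has exactly one link and one inner edge. Every vertex of the uncontracted union has degree at most $4m$, so this union consists of at most $2mt$ \emph{chains}, that is, paths with special ends and non-special interior. Each walk is a concatenation of at most $t$ chains. The pattern is determined by the ends and lengths of the chains and by these $2m$ concatenations. As $b\leq4mn$, the number of patterns of rank $b$ is at most
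$$t(1+3nt^2)^{2mt}(1+4mt)^{2mt}\leq n^{Ct}.$$

\emph{The expectation.} Call a step \emph{ordinary} if none of its four vertices is special. At most $4mt$ steps are not ordinary. A link of multiplicity $1$ in an ordinary step is isolated, so $a'\leq8mt$ in Lemma \ref{centered}. Let $p$ be the number of inner edges which are used only once. If such an edge belongs to an ordinary step, both links of that step have multiplicity $1$. Hence $a\geq p-4mt$. Since $E/\sqrt N\leq4mn/\sqrt N\leq1/\Delta$ for large $N$, the expectation on the right of \eqref{trace} has modulus at most $C^t\Delta^{-p}N^{-E}$.

\emph{The labels.} Given the pattern and the labels of its inner edges, there are at most $N^V$ lists of walks. There are at most $\Delta^p$ ways to label the edges used once; fix one of them. Each remaining label occurs in at least two of the words $w_i$, and occupies at most one position in each. Give weight zero to sequences of labels which are not reduced, and sum over the remaining labels one at a time, using
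$$\sum_{g\in S}\prod_{i=1}^kF_i(g)\leq\prod_{i=1}^k\Big(\sum_{g\in S}F_i(g)^2\Big)^{1/2}\qquad(k\geq2,\ F_i\geq0).$$
This bounds the sum of $\prod_i\|B(w_i)\|$ by $\beta_n^{2m}$.

Since $V-E=1-b$, the right-hand side of \eqref{trace} is at most
$$\beta_n^{2m}\sum_{b\geq0}N^{1-b}n^{C(b+m)}\leq N^2\beta_n^{2m}$$
for large $N$.
\end{proof}

\begin{prop}\label{decay}
If $\beta_j<1$ for some $j\geq1$, then the norm of $Q_r$ on $\C^D\otimes\one^\perp$ tends to $0$ in probability.
\end{prop}
\begin{proof}
Since $\beta_{i+j}\leq\beta_i\beta_j$, there is $\theta\in(0,1)$ with $\beta_j\leq C\theta^j$ for all $j$. Also $\theta^n\leq N^{-\kappa}$ for some $\kappa>0$ and all large $N$. By Lemma \ref{moments}, with high probability $\|Q_r''\|\leq N^{2/m}\beta_n$, and this tends to $0$ if $m>2/\kappa$. It remains to compare $Q_r$ with $Q_r'$, and $Q_r'$ with $Q_r''$.

Let $P_j=\sum_{w\in\Red_j(S)}\|B(w)\|\rho(w)$, and let $1_W$ be the coordinate projection onto $W$. By \ref{simple}, the norms of the blocks of $Q_r-Q_r'$ are bounded by the entries of $\sum_{j=0}^nP_{n-j}1_WP_j$. The set $\Red_j(S)$ is closed under inversion, so Proposition \ref{few words} and the Cauchy--Schwarz inequality give, with high probability,
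$$|(P_j1_Wf)(v)|^2\leq N^\varepsilon\sum_{w\in\Red_j(S)}\|B(w)\|^2\,|f(\rho(w)^{-1}v)|^2$$
for all $f$, $v$ and $j\leq n$. Thus $\|P_j1_W\|\leq N^{\varepsilon/2}\beta_j$, and the same bound holds for $P_j^*1_W$. Taking $\varepsilon<\kappa$, we get $\|Q_r-Q_r'\|\leq C(n+1)N^\varepsilon\theta^n\to0$.

For a walk with successive links $\ell_1,\ldots,\ell_{2n}$, we have
$$\prod_iI_{\ell_i}-\prod_iJ_{\ell_i}=\frac1N\sum_{k=1}^{2n}\prod_{i<k}I_{\ell_i}\prod_{i>k}J_{\ell_i}.$$
Accordingly, $Q_r'-Q_r''=\sum_{w,k}B(w)\otimes M_{w,k}$ for certain $N\times N$ matrices $M_{w,k}$. Fix $w$, $k$ and a unit vector $f\perp\one$. Removing $\ell_k$ splits a walk into a head and a tail. Only open heads contribute. An open head is determined by $v_0$, and each of its vertices is an injective function of $v_0$.

For a given simple tail, the whole walk is simple unless the head meets the tail or the open walk from $v_0$ with word $w$ visits $W$. By Lemma \ref{exploration}(a), this excludes at most $(3n+1)^2+(n+1)|W|\leq N^{5/6}$ values of $v_0$. Since $f\perp\one$, the sum of $f(v_0)$ over those $v_0$ which give a simple walk has modulus at most $N^{5/12}$. Next, the sum of $|J_\ell|$ over the links of a given color at a given vertex is at most $2$. So the sum of $\prod_{i>k}|J_{\ell_i}|$ over the tails ending at a given hub is at most $4^n$. Every entry of $M_{w,k}f$ therefore has modulus at most $4^nN^{-7/12}$, and $\|M_{w,k}f\|\leq4^nN^{-1/12}$. As $\sum_w\|B(w)\|\leq\Delta^{n/2}\beta_n$, the norm of $Q_r'-Q_r''$ on $\C^D\otimes\one^\perp$ is at most $Cn\Delta^{5n/2}N^{-1/12}\to0$.
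\end{proof}

\section{Positivity in Free Products.}

\begin{strongconv}\label{strong}
(a) We write $\lambda$ for the left regular representation and $\rho^0$ for the restriction of an action $\rho$ to $\one^\perp$. A sequence of actions of a group on $[N]$ \emph{converges strongly} if $\fix(w)/N\to0$ for every $w\neq e$ and
$$\|\rho^0(a)\|\to\|\lambda(a)\|$$
for every $a$ in the group algebra. For random actions, both limits are taken in probability.

(b) The first condition already implies $\liminf\|\rho^0(a)\|\geq\|\lambda(a)\|$. To see this, consider the normalized traces of the powers of $a^*a$ and use the faithfulness of the canonical trace. For a cyclic group, $\|\rho^0(a)\|\leq\|\lambda(a)\|$ by functional calculus, so the first condition alone gives strong convergence.

(c) Representations are extended to elements $X=\sum_wX(w)\otimes w$ of $\M_D\otimes\C[G]$. Such an element is \emph{linear} if $X(w)=0$ for $|w|\geq2$. For operators, ``$>0$'' means positive and invertible.
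\end{strongconv}

The next two lemmas are forms of known tools. The first is the linearization trick \cite{Pisier,HT}. The second is the factorization of the Green function of a free product \cite{Woess}, with matrix coefficients as in \cite{Lehner,BC}.

\begin{lemma}\label{linearization}
For every self-adjoint $P\in\M_D\otimes\C[G]$ there is a self-adjoint linear $X\in\M_{D'}\otimes\C[G]$ such that, in every unitary representation, $P>0$ if and only if $X>0$.
\end{lemma}
\begin{proof}
Let $w$ be a longest element of the support of $P$. If $|w|\geq2$, write $w=uv$ with $|u|,|v|<|w|$, and write the part of $P$ supported on $\{w,w^{-1}\}$ as $a\otimes w+a^*\otimes w^{-1}$. Put $Z=a^*\otimes u^{-1}-1\otimes v$. The matrix
$$\begin{pmatrix}P+Z^*Z&Z^*\\Z&1\end{pmatrix}$$
has Schur complement $P$. Its support has fewer elements of length $|w|$ than that of $P$, and no longer ones. Repeat this step until the element is linear.
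\end{proof}

\begin{lemma}\label{green}
Let $X$ be self-adjoint and linear, with $\lambda(X)>0$. Let $R(w)\in\M_D$ be the coefficients of $R=\lambda(X)^{-1}$, and suppose that $R(e)=1$. Then:

(a) $R(g_j\cdots g_1)=R(g_j)\cdots R(g_1)$ for every reduced word.

(b) $X=\sum_rX_r-(s-1)$, where $X_r\in\M_D\otimes\C[G_r]$, $\lambda(X_r)>0$, and $\lambda(X_r)^{-1}$ has the coefficients $R(g)$, $g\in G_r$.
\end{lemma}
\begin{proof}
(a) The $(u,v)$ block of $\lambda(X)$ is $X(uv^{-1})$. Thus the compression of $\lambda(X)$ to $G\setminus\{e\}$ is block diagonal with respect to the color of the first letter, and so is its inverse. By Schur's formula, this inverse has blocks $R(uv^{-1})-R(u)R(v^{-1})$. Take $u=g_j\cdots g_2$ and $v=g_1^{-1}$, and use induction.

(b) Let $Y_r$ be the image of $R$ under the canonical conditional expectation onto $\M_D\otimes C^*_\lambda(G_r)$. Then $Y_r>0$, and its coefficients are $R(g)$, $g\in G_r$. Define $F_r\in\ell^2(G,\M_D)$ by $F_r(w)=0$ if the leftmost letter of $w$ has color $r$, and $F_r(w)=R(w)$ otherwise. By (a), $Y_rF_r=R\delta_e$. Also $\sum_rF_r=\delta_e+(s-1)R\delta_e$. Hence
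$$\Big(\sum_rY_r^{-1}-(s-1)\Big)R\delta_e=\delta_e.$$
Elements of $\M_D\otimes C^*_\lambda(G)$ are determined by their coefficients, so $\sum_rY_r^{-1}-(s-1)=\lambda(X)$. Comparing coefficients shows that $Y_r^{-1}=\lambda(X_r)$ for a finitely supported $X_r$.
\end{proof}

\begin{prop}\label{sufficiency}
If every $\alpha_r$ converges strongly and \eqref{F} holds, then $\rho$ converges strongly.
\end{prop}
\begin{proof}
By Lemma \ref{first moment}(a) and \ref{strong}(b), only the upper bound on norms remains. We claim that if $X$ is self-adjoint and linear with $\lambda(X)>0$, then for every $\varepsilon>0$,
\begin{equation}\label{claim}
\rho^0(X)\geq-\varepsilon\qquad\text{with high probability.}
\end{equation}
Applying this to $X-2\varepsilon$ for small $\varepsilon$ gives $\rho^0(X)>0$ with high probability. Lemma \ref{linearization}, applied to $c^2-a^*a$ with $c>\|\lambda(a)\|$, then gives the upper bound.

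To prove \eqref{claim}, we may multiply $X$ on both sides by $R(e)^{1/2}$, and so assume that $R(e)=1$. Let $X_r$ be as in Lemma \ref{green}. Approximate $\lambda(X_r)^{-1}$ in norm by $\lambda(1+B_r)$, where $B_r\in\M_D\otimes\C[G_r]$ is self-adjoint and $B_r(e)=0$. Let $S$ be the union of the supports of the $B_r$, and let $B(g)$ be their coefficients.

Since $\sum_w\|R(w)\|^2<\infty$, there is $j\geq1$ with $\sum_{|w|=j}\|R(w)\|^2<1$. By Lemma \ref{green}(a), this sum is a continuous function, in the $\ell^2$ norm, of the family of coefficients at the letters. For a good enough approximation we therefore have
$$\beta_j<1,\qquad\lambda(1+B_r)>0,\qquad\|\lambda(1+B_r)^{-1}-\lambda(X_r)\|<\varepsilon/s.$$
By strong convergence, $\alpha_r^0$ defines a unital $*$-homomorphism from $C^*_\lambda(G_r)$ to $\prod_N\M_{N-1}/\bigoplus_N\M_{N-1}$. Tensor it with $\M_D$, and put $K_r=\rho^0(B_r)$, which is unitarily equivalent to $\alpha_r^0(B_r)$. For some $\delta\in(0,1)$ and all large $N$, we obtain
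\begin{equation}\label{factor}
1+K_r\geq\delta,\qquad\|(1+K_r)^{-1}-\rho^0(X_r)\|<\varepsilon/s.
\end{equation}

We finish with an identity of Ihara--Bass type, as in \cite{BC}. For $0\leq t\leq1$, consider the self-adjoint operator
$$H(t)=\sum_r(1+tK_r)^{-1}-(s-1)$$
on $\C^D\otimes\one^\perp$. Suppose that $H(t)f=0$, and put $f_r=(1+tK_r)^{-1}f$. Then $f-f_r=tK_rf_r$ and $\sum_rf_r=(s-1)f$, whence
$$f=t\sum_rK_rf_r,\qquad f_r=t\sum_{r'\neq r}K_{r'}f_{r'}.$$
Iterating gives $f=t^n\sum_rQ_rf_r$. Since $\|f_r\|\leq\|f\|/\delta$, Proposition \ref{decay} shows that, with high probability, $H(t)$ is invertible for all $t\in[0,1]$. As $H(0)=1$, continuity gives $H(1)>0$. By \eqref{factor}, $\|H(1)-\rho^0(X)\|<\varepsilon$, and \eqref{claim} follows.
\end{proof}

\section{Cycle Counts and Cacti.}

\begin{lemma}\label{cycles}
Let $A$ be a non-empty set of positive integers, and let $C_k$ be the number of $k$-cycles of a uniform element of $\Sym_N^{(A)}$, where $N\to\infty$ with $\Sym_N^{(A)}\neq\emptyset$.

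(a) For all $k,l\in A$ and $\varepsilon>0$, we have $\Prob(C_k>N^{k/l+\varepsilon})=O(N^{-2})$. In particular, if $A$ is infinite, then $\Prob(C_k>N^\varepsilon)=O(N^{-2})$.

(b) If $d=\sup A<\infty$ and $k\in A$, then $kC_k/N^{k/d}\to1$ in probability.
\end{lemma}
\begin{proof}
Put $t_N=|\Sym_N^{(A)}|/N!$. Choosing $j$ disjoint $k$-cycles in order gives $k^j\,\E(C_k)_j=t_{N-kj}/t_N$. Hence
$$k^{lj}\,\E(C_k)_{lj}=\frac{t_{N-klj}}{t_N}=l^{kj}\,\E(C_l)_{kj}\leq N^{kj}.$$
Markov's inequality bounds the probability in (a) by $O(N^{-\varepsilon lj})$, for any fixed $j$. For finite $A$, \cite[Proposition 3.7]{Neagu} gives $t_{N-k}/t_N\sim N^{k/d}$. Thus $\E C_k\sim N^{k/d}/k$ and $\E(C_k)_2\sim(\E C_k)^2$, and Chebyshev's inequality gives (b).
\end{proof}

\begin{cacti}\label{cacti}
Fix non-empty sets $A_1,\ldots,A_s$ of positive integers, and let $d_r=\sup A_r$. Call the color $r$ \emph{finite} or \emph{infinite} according as $A_r$ is. Let $\F$ be the free group on $z_1,\ldots,z_s$.

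(a) As in \cite{Neagu}, a directed graph with edges colored by $[s]$ is \emph{admissible} if no two edges of one color have the same origin or the same terminus. We regard an action of $\F$ as such a graph, with an edge of color $r$ from $x$ to $z_rx$. The \emph{$r$-pieces} of an admissible graph are the components, single vertices included, formed by the edges of color $r$. The \emph{incidence graph} joins each vertex to the $s$ pieces containing it. For a finite admissible graph $\Gamma$, let $\chi(\Gamma)$ be the Euler characteristic of its incidence graph; this equals Neagu's loop-characteristic.

(b) An $r$-piece which is a cycle of length $l<d_r$ has \emph{cost} $1-l/d_r$, where $l/\infty=0$. It is called \emph{exceptional} if its color is finite. All other pieces have cost $0$. The cost of a graph is the sum of the costs of its pieces.

(c) A \emph{cactus} is an action $\Theta$ of $\F$, taken up to isomorphism, with the following properties: its incidence graph is a tree; its cost lies in $(0,1]$; its pieces of a finite color $r$ are cycles with lengths in $A_r$; and its pieces of infinite colors are infinite. The group $\Aut\Theta$ is finite, since it acts freely on the finite non-empty union of the exceptional pieces.

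(d) A finite admissible graph is \emph{allowed} if its $r$-pieces are cycles with lengths in $A_r$ or paths with at most $d_r$ vertices. A \emph{germ} is a connected allowed graph which has an exceptional piece, $\chi=1$, and cost at most $1$. A germ has no cycle of an infinite color. It extends to a unique cactus with the same exceptional pieces: complete each path of color $r$ to a $d_r$-cycle or a two-sided infinite path, using new vertices, and repeat.

(e) For a cactus $\Theta$ and $L\geq1$, let $\Theta_L$ be the graph induced on the vertices within distance $L$ of the exceptional pieces. Let $\mathcal C_L$ be the set of cacti for which $\Theta_L$ is connected. For these, $\Theta_L$ is a germ which determines $\Theta$ and has the same automorphisms. The sets $\mathcal C_L$ are finite and increase to the set of all cacti.
\end{cacti}

\begin{prop}\label{poisson}
Let $\tau_r\in\Sym_N^{(A_r)}$ be deterministic, with $C_{r,k}$ cycles of length $k$. Suppose that, for each $k\in A_r$,
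\begin{equation}\label{typical}
kC_{r,k}\sim N^{k/d_r}\quad\text{if $d_r<\infty$},\qquad C_{r,k}\leq N^{o(1)}\quad\text{if $d_r=\infty$.}
\end{equation}
Let $\sigma$ be the action of $\F$ given by $\sigma_r=\pi_r\tau_r\pi_r^{-1}$, with independent uniform $\pi_r$. Fix $L$, and for $\Theta\in\mathcal C_L$ let $\xi_\Theta$ be the number of subgraphs of $\sigma$ isomorphic to $\Theta_L$. Then:

(a) With high probability, each component of the graph induced on the $L$-neighborhood of the exceptional pieces of $\sigma$ is a copy of some $\Theta_L$, $\Theta\in\mathcal C_L$.

(b) If $\cost\Theta<1$, then $\xi_\Theta>0$ with high probability.

(c) The $\xi_\Theta$ with $\cost\Theta=1$ converge jointly in law to independent Poisson variables with means $1/|\Aut\Theta|$.
\end{prop}
\begin{proof}
All finite subgraphs of $\sigma$ are allowed. Let $\Gamma$ be an allowed graph with $v$ vertices. Its expected number of embeddings in $\sigma$ is $(N)_v^{1-s}\prod_re_r$, where $e_r$ counts the embeddings in $\tau_r$ of the disjoint union of its $r$-pieces. A cycle of length $l$ has $lC_{r,l}$ embeddings, and a path has $(1+o(1))N$. By \eqref{typical}, the expectation is
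\begin{equation}\label{embeddings}
(1+o(1))N^{\chi(\Gamma)-\cost\Gamma}
\end{equation}
if $\Gamma$ has no cycle of an infinite color, and is at most $N^{\chi(\Gamma)-\cost\Gamma+o(1)}$ in general. If $\Gamma$ is connected and has an exceptional piece, then $\chi(\Gamma)-\cost\Gamma<0$ unless $\Gamma$ is a germ.

(a) With high probability, all connected subgraphs of $\sigma$ of any given bounded size which have an exceptional piece are germs. This bounds the number of exceptional pieces in a component, since otherwise the component would contain a connected subgraph of bounded size and cost greater than $1$. So the components have bounded size, and are germs. In a component, the vertices at distance less than $L$ from the exceptional pieces have all their edges, and no $r$-piece is a path with $d_r$ vertices. The component is therefore the graph $\Theta_L$ of the cactus to which it extends.

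(b) By \eqref{embeddings}, $\E\xi_\Theta\to\infty$. A copy of $\Theta_L$ meets boundedly many others. Applying \eqref{embeddings} to two disjoint copies gives $\E\xi_\Theta^2\leq(1+o(1))(\E\xi_\Theta)^2+C\,\E\xi_\Theta$, which proves (b).

(c) A connected union of two or more distinct copies of such graphs $\Theta_L$, each of cost $1$, is not a germ. Otherwise each copy would contain all the exceptional pieces of the union, and would equal their $L$-neighborhood in the cactus extending the union. Hence only pairwise disjoint copies contribute to the limits of the joint factorial moments. By \eqref{embeddings}, $\E\prod_\Theta(\xi_\Theta)_{j_\Theta}\to\prod_\Theta|\Aut\Theta|^{-j_\Theta}$, and the method of moments gives (c).
\end{proof}

\section{Strong Asymptotic Freeness.}

We can now prove the two main results.

\begin{thm}\label{thm general}
Let $G_1,\ldots,G_s$ be countable groups. Let $\rho_r:G_r\to\Sym_N$ be independent random actions whose laws are invariant under conjugation, and let $\rho$ be the resulting action of $G=G_1*\cdots*G_s$.

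(a) If every $\rho_r$ converges strongly and \eqref{F} holds in probability, then $\rho$ converges strongly.

(b) The converse holds whenever $s\geq2$, the factors are non-trivial, and $G$ is not $(\Z/2\Z)*(\Z/2\Z)$.
\end{thm}
\begin{proof}
We may write $\rho_r=\pi_r\alpha_r\pi_r^{-1}$, where the $\alpha_r$ are random and independent of the $\pi_r$. Recall that countably many limits in probability hold almost surely along a further subsequence of any given subsequence. Norm convergence need only be tested on elements with coefficients in $\mathbb Q+i\mathbb Q$.

(a) Along such a subsequence, Proposition \ref{sufficiency} applies conditionally on the $\alpha_r$. Bounded convergence removes the conditioning.

(b) The restriction of $\lambda$ to $G_r$ is a multiple of the regular representation of $G_r$, so $\rho_r$ converges strongly. Let $H\leq G$ be finitely generated and non-amenable, and let $a$ be the average of a finite symmetric generating set. By Kesten's criterion \cite{Kesten}, $\|\lambda(a)\|<1$. If $H$ fixes $v$, then it fixes $\delta_v-N^{-1}\one$, and $\|\rho^0(a)\|=1$. Hence $\Prob(\fix(H)>0)\to0$. There are countably many such $H$. We may therefore pass to a subsequence along which, almost surely, all these probabilities conditioned on the $\alpha_r$ tend to $0$, and $\fix(g)=o(N)$ for all letters $g$. By Proposition \ref{necessity}, \eqref{F} holds almost surely along this subsequence.
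\end{proof}

\begin{coro}\label{classes}
Let $s\geq2$, and let $\sigma_1,\ldots,\sigma_s\in\Sym_N$ be independent with conjugation-invariant laws. They converge strongly to free Haar unitaries if and only if, for all $r$ and $k$, the number of $k$-cycles of $\sigma_r$ is $o(\sqrt N)$ in probability.
\end{coro}
\begin{proof}
When no letter is an involution, taking $g'=g^{-1}$ and $h=g$ shows that \eqref{F} is equivalent to $\fix(g)=o(\sqrt N)$ for all letters $g$. Apply Theorem \ref{thm general} with $G_r=\Z$, together with \ref{strong}(b).
\end{proof}

\begin{notn}\label{notn main}
(a) Let $A_r$, $d_r$ and $\F$ be as in \ref{cacti}, and let $N$ range over integers for which all $\Sym_N^{(A_r)}$ are non-empty. For each $N$, let $U=(U_1,\ldots,U_s)$ be independent, with $U_r$ uniform over $\Sym_N^{(A_r)}$. The joint law for different values of $N$ is arbitrary. The normalized trace is denoted by $\tr$.

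(b) Let $G_r$ be cyclic of order $d_r$, and let $u_r$ be the image of its generator in the regular representation of $G$. Then $u=(u_1,\ldots,u_s)$ is a $*$-free family of $d_r$-Haar unitaries for the canonical trace $\varphi$. For $a\in\C[\F]$, we write $a(U)$ and $a(u)$ for the evaluations of $a$, and $\|a\|_\Theta$ for its norm on $\ell^2(\Theta)$.

(c) Let $\mathcal K$ be the random set which contains every cactus of cost less than $1$, and contains each cactus $\Theta$ of cost $1$ independently with probability $1-\exp(-1/|\Aut\Theta|)$.
\end{notn}

\begin{thm}\label{thm cycles}
For arbitrary non-empty sets $A_1,\ldots,A_s$, the following hold.

(a) Almost surely, $\tr a(U)\to\varphi(a(u))$ for every $a\in\C[\F]$.

(b) We have $\|a(U)|_{\one^\perp}\|\to\|a(u)\|$ in probability for every $a\in\C[\F]$ if and only if every finite $A_r$ consists of divisors of $d_r$.

(c) For every $a\in\C[\F]$, the norm $\|a(U)|_{\one^\perp}\|$ converges in law to
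$$\max\Big\{\|a(u)\|,\ \sup_{\Theta\in\mathcal K}\|a\|_\Theta\Big\},$$
where an empty supremum is $0$.
\end{thm}
\begin{proof}
In law, $U_r=\sigma_r=\pi_r\tau_r\pi_r^{-1}$, where the $\tau_r$ are uniform over $\Sym_N^{(A_r)}$ and independent of the $\pi_r$. For a finite color, form $\tau_r'$ by regrouping the points of the exceptional cycles of $\tau_r$ into $d_r$-cycles and fewer than $d_r$ fixed points. For an infinite color, let $\tau_r'=\tau_r$. The permutations $\sigma_r'=\pi_r\tau_r'\pi_r^{-1}$ define an action $\sigma'$ of $G$. It agrees with $\sigma$ outside the union $Z$ of the exceptional cycles of $\sigma$.

(a) Let $w\in\F$, and let $\bar w$ be its image in $G$. The numbers of fixed points of $w(\sigma)$ and $w(\sigma')$ differ by $O(|Z|)$. By Lemma \ref{cycles}(a), outside an event of probability $O(N^{-2})$ depending only on the $\tau_r$, we have $|Z|\leq N^{1-\delta}$ for some $\delta>0$, and each letter in a given finite set has at most $N^{1/4}$ fixed points in $\sigma'$.

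If $\bar w=e$, then $w(\sigma')=1$. Otherwise Lemma \ref{first moment}(a) shows that the conditional mean of $\tr w(\sigma')$, given such $\tau_r$, is $O(N^{-3/4})$. Multiplying one $\pi_r$ by a transposition changes this trace by at most $4|\bar w|/N$. Reveal the values of the $\pi_r$ one at a time. By Azuma's inequality, a deviation of $\varepsilon$ from the conditional mean has probability at most $2\exp\big(-\varepsilon^2N/(32s|\bar w|^2)\big)$. In both cases,
$$\Prob\big(|\tr w(U)-\varphi(w(u))|>2\varepsilon\big)=O(N^{-2}),$$
and the Borel--Cantelli lemma gives (a).

(b) Suppose that the divisibility condition holds. Then $\sigma$ is itself an action of $G$. For a finite color, a point whose stabilizer in $G_r$ has order at least $j$ lies in a cycle of length at most $d_r/j$. Lemma \ref{cycles}(a) thus gives, with high probability and for all colors,
$$\fix(h)\leq N^{1/2+\varepsilon},\qquad\fix(g,g')\leq N^{1/3+\varepsilon},$$
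where $h,g,g'$ are fixed letters as in \eqref{F}. So \eqref{F} holds in probability. Each factor converges strongly by \ref{strong}(b), and Theorem \ref{thm general}(a) applies.

Conversely, suppose that $d_r<\infty$ and that $k\in A_r$ does not divide $d_r$. By Lemma \ref{cycles}(b), with high probability $U_r$ has a $k$-cycle, and hence has a primitive $k$-th root of unity $\zeta$ as an eigenvalue on $\one^\perp$. The norm of $U_r^{d_r}-1$ on $\one^\perp$ is then at least $|\zeta^{d_r}-1|>0$, whereas $u_r^{d_r}-1=0$.

(c) By Lemma \ref{cycles}, passing to subsequences and conditioning, we may assume that the $\tau_r$ are deterministic and satisfy \eqref{typical}. Then $|Z|=o(N)$, and $\sigma'$ converges strongly by Proposition \ref{sufficiency} and \ref{strong}(b).

Let $L$ exceed three times the degree of $a$ in the $z_r^{\pm1}$. For $\Theta\in\mathcal C_L$, let $\|a\|_{\Theta,L}$ be the norm of $a$ on the vectors of $\ell^2(\Theta)$ supported within distance $2L/3$ of the exceptional pieces. This number can be computed inside $\Theta_L$, and it increases to $\|a\|_\Theta$ as $L\to\infty$. Let $M_L$ be the maximum of $\|a(u)\|$ and of the numbers $\|a\|_{\Theta,L}$ with $\xi_\Theta>0$. We claim that, with errors tending to $0$ in probability and with $C$ depending only on $a$,
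\begin{equation}\label{sandwich}
M_L-o(1)\leq\|a(\sigma)|_{\one^\perp}\|\leq M_L+C/L+o(1).
\end{equation}
The lower bound $\|a(u)\|-o(1)$ follows from convergence of traces. The other lower bounds follow by placing an extremal vector on a copy of $\Theta_L$, since a unit vector of bounded support is within $o(1)$ of $\one^\perp$.

For the upper bound we use a slowly varying partition of unity, as in the IMS localization method. Put
$$\vartheta(v)=\frac\pi2\min\Big\{1,\max\Big\{0,\frac{3\operatorname{dist}(v,Z)}L-1\Big\}\Big\},$$
with distances measured in $\sigma$. For a unit vector $f\perp\one$, let $f_0=f\sin\vartheta$ and $f_1=f\cos\vartheta$. The commutators of $a(\sigma)$ with multiplication by $\sin\vartheta$ and $\cos\vartheta$ have norm $O(1/L)$. Hence
$$\|a(\sigma)f\|\leq\big(\|a(\sigma)f_0\|^2+\|a(\sigma)f_1\|^2\big)^{1/2}+C/L.$$
The vector $f_0$ vanishes within distance $L/3$ of $Z$, so $a(\sigma)f_0=a(\sigma')f_0$. It differs from $f$ at only $o(N)$ points, so its distance from $\one^\perp$ is $o(1)$, uniformly in $f$. Thus $\|a(\sigma)f_0\|\leq\|a(u)\|\,\|f_0\|+o(1)$. The vector $f_1$ is supported within distance $2L/3$ of $Z$, so Proposition \ref{poisson}(a) gives $\|a(\sigma)f_1\|\leq M_L\|f_1\|$. As $\|f_0\|^2+\|f_1\|^2=1$, this proves \eqref{sandwich}.

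By Proposition \ref{poisson}(b) and (c), $M_L$ converges in law to the maximum of $\|a(u)\|$ and the numbers $\|a\|_{\Theta,L}$ with $\Theta\in\mathcal K\cap\mathcal C_L$. As $L\to\infty$, this maximum increases to the variable in the statement. Together with \eqref{sandwich}, this proves (c).
\end{proof}

\begin{remks}
(a) The limit in Theorem \ref{thm cycles}(c) need not be constant. Let $A_1=\{2,5\}$ and $A_2=\{3,5\}$. Then $(U_1^5-1)(U_2^5-1)$ vanishes unless a $2$-cycle of $U_1$ meets a $3$-cycle of $U_2$, in which case its norm on $\one^\perp$ is bounded away from $0$. The corresponding cactus has cost $3/5+2/5=1$ and no non-trivial automorphism, so the probability of this event tends to $1-\exp(-1)$.

(b) Convergence in probability in Theorem \ref{thm cycles}(b) cannot in general be replaced by almost sure convergence. Two uniform permutations have a common fixed point with probability asymptotic to $1/N$. If they are sampled independently for every $N$, this happens infinitely often. Each time, $U_1+U_1^*+U_2+U_2^*$ has norm $4$ on $\one^\perp$, whereas the free norm is $2\sqrt3$.
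\end{remks}

\end{document}
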